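# Accessibility without a finitely generated cycle space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamann proved that the cut space of a transitive graph is a finitely generated module whenever its cycle space is. MacManus weakened the hypothesis to topological finite generation. For any group acting on a connected graph with finitely many orbits of edges, we prove a generalisation with no hypothesis on the cycle space. We then give necessary and sufficient conditions for the cut space to be finitely generated. One condition concerns short cycles. Another concerns only ascending chains of stabilisers. As a consequence, Linnell's accessibility theorem holds for totally disconnected locally compact groups, which answers a question of Castellano, Marchionna and Weigel.

## 1. Introduction

### Setting

Graphs may have loops, multiple edges and infinite degrees. An edge $e$ has an origin $o(e)$, a terminus $t(e)$ and a reverse $\bar e\ne e$. Groups may invert edges, and $G_e$ is the stabiliser of the oriented edge $e$.

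**Throughout, $X$ is a connected graph and $G$ is any group acting on $X$ with finitely many orbits of edges.**

For $A\subseteq V(X)$ put $A^*=V(X)\setminus A$, and let $\delta A$ be the set of edges from $A$ to $A^*$. If $\delta A$ is finite, it is a *cut*.

Let $R$ be a non-zero commutative ring. Let $\mathcal F_R$ be the $RG$-module of finitely supported functions $a\colon E(X)\to R$ with $a(\bar e)=-a(e)$. It carries the pairing $\langle a,b\rangle=\sum_{\{e,\bar e\}}a(e)b(e)$. A finite set $P$ of edges defines the element $[P]=\sum_{e\in P}(1_e-1_{\bar e})$. The cuts span the *cut space* $\mathcal B_R$, and the oriented cycles span the *cycle space* $\mathcal C_R$. If no ring is named, it is $\mathbb F_2$. "Finitely generated" refers to the $RG$-module structure unless stated otherwise.

We have $\mathcal B_R=\mathcal C_R^\perp$. Indeed, if $a\in\mathcal C_R^\perp$, then $a(e)=\varphi(o(e))-\varphi(t(e))$ for some function $\varphi$. This function is constant on each of the finitely many components $K$ of $X-\operatorname{supp}a$, so $a=\sum_K\varphi(K)[\delta K]$. The other inclusion is clear.

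The graph $X$ is *accessible* if there is a $k$ such that any two rays whose tails are separated by a cut have tails separated by a cut of size at most $k$. A sum of cuts separates two rays only if a summand does. So a finitely generated cut space implies accessibility.

### Previous results

There are two lines of accessibility theorems. The first restricts the cycles. It starts with Dunwoody's theorem that almost finitely presented groups are accessible [D85].

* **Hamann [H].** If the cycle space is finitely generated, then so is the cut space. Cornulier [Co] independently obtained accessibility in the locally finite case.
* **MacManus [M, Theorem A.5].** It suffices that the cycle space be topologically finitely generated, meaning that a finitely generated submodule is dense for pointwise convergence. See [GS] for an earlier observation of this kind for groups.

These theorems are stated for 2-edge-connected graphs, where their hypotheses force finitely many edge orbits. The first version of [H] assumes instead that $X$ is quasi-transitive and $G=\operatorname{Aut}(X)$. Then the bridges also form finitely many orbits: two bridges with ends in corresponding vertex orbits are related by an automorphism, built outwards one 2-edge-connected component at a time. So our setting includes theirs.

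The second line restricts the subgroups. Linnell [L] proved that a finitely generated group is accessible if its finite subgroups have bounded order. Dunwoody [D98] proved that it suffices to have no infinite locally finite subgroup. Castellano, Marchionna and Weigel [CMW, Question F] asked whether Linnell's theorem holds for totally disconnected locally compact (t.d.l.c.) groups, a class that includes the automorphism groups of connected locally finite graphs. They proved it in rational discrete cohomological dimension at most one.

Inaccessible Cayley graphs exist [D93], and none of the conditions above is necessary (Section 6).

### New results

Let $\mathcal L_R^r\subseteq\mathcal F_R$ be the orthogonal complement of the cycles of length at most $r$. An *$r$-local cut* is a finite non-empty set $P$ of edges with $[P]\in\mathcal L^r_{\mathbb Z}$. Thus every cycle of length at most $r$ traverses equally many edges of $P$ forwards and backwards. A non-empty cut is *irreducible* if it is not a mod 2 sum of strictly smaller cuts.

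**Theorem A.** *For every $r$ and every $R$ there is a finitely generated $RG$-module $M$ with*
$$\mathcal B_R\subseteq M\subseteq\mathcal L_R^r .$$
*More precisely, there is a $G$-invariant family of irreducible cuts that spans every $\mathcal B_R$ and has the following property. For each $r$ there are finitely many $G$-orbits of $r$-local cuts such that every cut of the family is a disjoint union of members of these orbits.*

Theorem A holds even when $X$ is inaccessible. Under the hypothesis of Hamann or of MacManus we have $\mathcal L^r_{\mathbb F_2}=\mathcal C_{\mathbb F_2}^\perp=\mathcal B_{\mathbb F_2}$ for some $r$, and their theorems follow.

A *tower* consists of an edge $e$ and an infinite chain of subgroups
$$G_e=F_0\subsetneq F_1\subsetneq F_2\subsetneq\cdots$$
such that each $F_k$ stabilises some irreducible cut containing $e$.

**Theorem B.** *The following are equivalent.*

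1. *The cut space is finitely generated.*
2. *For some $r$, no irreducible cut is the disjoint union of two $r$-local cuts.*
3. *For some $r$ and some function $m(n)=o(n)$, no irreducible cut of size $n$ is a disjoint union of more than $m(n)$ $r$-local cuts.*
4. *There is no tower.*

The main implication is (4)⇒(1). It needs neither local finiteness of $X$ nor discreteness or unimodularity of $G$. Theorem B contains both lines of earlier results, as the next two corollaries show.

**Corollary C.** *Suppose that, for some $r$ and $R$, the quotient $\mathcal L_R^r/\mathcal B_R$ is finitely generated as an $R$-module. Then the cut space is finitely generated. In particular, this holds if the cycles of some bounded length span a dense submodule of $\mathcal C_R$ for some $R$.*

Here the coefficients are arbitrary, the short cycles may form infinitely many orbits, and density may fail by finitely many dimensions.

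A compactly generated t.d.l.c. group is *accessible* if it is the fundamental group of a finite graph of groups with compact open edge groups and vertex groups with at most one end.

**Corollary D.** *Let $G$ be a compactly generated t.d.l.c. group.*

1. *If $G$ has no infinite strictly ascending chain of compact open subgroups, then $G$ is accessible. In particular, this holds if its compact open subgroups have bounded Haar measure.*
2. *If $G$ has rational discrete cohomological dimension at most one, then it is the fundamental group of a finite graph of profinite groups.*

Part 1 answers [CMW, Question F]. Part 2 answers [CMW, Question D], which asks whether t.d.l.c. groups of dimension one are coherent. It illustrates the use of rational coefficients, and may also be obtainable from Margolis's cohomological characterisation of quasi-trees [Ma].

The *$r$-components* of a set of edges are the classes of the equivalence relation generated by being at distance at most $r$.

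**Corollary E.** *Let $X$ be locally finite. There is a function $N$ such that any two ends are separated by a cut of minimum size whose $r$-components have at most $N(r)$ edges, for every $r$. Hence $X$ is accessible if and only if, for some $r$ and $m$, every minimum cut between two ends has at most $m$ $r$-components.*

### Methods

Lemma 3.1 is a finiteness statement of Kneser–Dunwoody type [D85]. Its proof is Hamann's predecessor argument, applied to pieces of cuts in place of whole cuts.

Section 4 uses equivariant folds [S, BF], and the idea that endless folding produces an ascending chain comes from [D98]. We fold the graph itself. Lemma 3.1 shows that any given cycle can be killed in finitely many steps. An integer complexity, modelled on the folding proof of Grushko's theorem, then takes the place of counting orders of stabilisers.

## 2. Nested cuts and labelled graphs

A non-empty cut $\delta A$ is *tight* if $A$ and $A^*$ induce connected subgraphs. Irreducible cuts are tight, since a disconnected side splits a cut into smaller cuts. Two sets $A,B$ are *nested* if one of $A\cap B$, $A\cap B^*$, $A^*\cap B$, $A^*\cap B^*$ is empty.

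We use two results that hold in every connected graph. Both are also quoted in [H] and [M].

**(TW)** [TW, Proposition 4.1]. Each edge lies in only finitely many tight cuts of any given size.

In our setting, tight cuts of bounded size therefore form finitely many $G$-orbits.

**(DD)** [DD, Theorem II.2.20 and Remark II.2.21]. There is an $\operatorname{Aut}(X)$-invariant family of pairwise nested vertex sets with tight cuts such that every cut of size $n$ is a mod 2 sum of cuts $\delta A$ with $A$ in the family and $|\delta A|\le n$.

Close this family under complements, and discard the members whose cuts are reducible. Call the result $\mathcal E$. By induction on $n$, it retains the spanning property in (DD).

The cuts of $\mathcal E$ span $\mathcal B_R$ for every $R$. To see this, note that nestedness makes the integer span of $1$ and the functions $1_A$, $A\in\mathcal E$, closed under products. One side of any cut is a symmetric difference of members of $\mathcal E$, and $1_{A\triangle B}=1_A+1_B-2\cdot1_A1_B$. So its indicator function lies in this span. In particular:

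$$\text{If $\mathcal E$ has finitely many orbits, then the cut space is finitely generated.}\tag{2.1}$$

A *point* is a set $x\subseteq\mathcal E$ that contains exactly one of $A,A^*$ for each $A\in\mathcal E$, and whose members pairwise intersect. Points are upward closed under inclusion. For points $x,y$, the set $x\setminus y$ is a chain. Indeed, for $A,B\in x\setminus y$ both $A\cap B$ and $A^*\cap B^*$ are non-empty, so nestedness makes $A$ and $B$ comparable.

Let $Y$ be a $G$-graph with finitely many edge orbits, not necessarily connected. Suppose it is given an equivariant map $v\mapsto x_v$ from vertices to points. Put
$$\lambda(e)=x_{o(e)}\setminus x_{t(e)},\qquad \delta_YA=\{e\in E(Y):A\in\lambda(e)\}.$$
The chain $\lambda(e)$ is the *label* of $e$. Writing $I^*=\{A^*:A\in I\}$, we have $\lambda(\bar e)=\lambda(e)^*$, and this set is disjoint from $\lambda(e)$. We call $Y$ a *labelled graph* if

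* **(L1)** every $\delta_YA$ is finite, and
* **(L2)** every label meets every $G$-orbit in $\mathcal E$ in a finite set.

It is *proper* if all labels are non-empty. An order-preserving permutation of a finite chain is trivial, so (L2) gives:

$$G_e\text{ fixes every member of }\lambda(e).\tag{2.2}$$

With $x_v=\{A\in\mathcal E:v\in A\}$, the graph $X$ is labelled, by (TW). Let $X_0$ be obtained from $X$ by identifying vertices with the same point and deleting all loops. Then $X_0$ is a connected proper labelled graph. Its edges are the edges of $X$ with non-empty label, and $\delta_{X_0}A=\delta A$.

## 3. Pieces of cuts

Let $Y$ be a labelled graph. Let $\mathcal D$ be a $G$-invariant family of finite connected subgraphs that has finitely many orbits and covers all edges. For $D\in\mathcal D$ write $\delta_DA=\delta_YA\cap E(D)$.

The *pieces* of $A\in\mathcal E$ are the classes of the equivalence relation on $\delta_YA$ generated by lying in a common member of $\mathcal D$. A piece is just a finite set of edges, and it may be a piece of many members of $\mathcal E$. If $P$ is a piece of $A$, then

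$$P\text{ is a piece of }B\iff \delta_DB=\delta_DA\text{ for every }D\in\mathcal D\text{ meeting }P.\tag{3.1}$$

The set $\delta_DA$ is the oriented boundary in $D$ of $\{v\in V(D):A\in x_v\}$. This vertex set is monotone in $A$. In a connected graph, a vertex set is determined by its oriented boundary whenever that boundary is non-empty. Hence, for members of $\mathcal E$,

$$A\subseteq B\subseteq C\ \text{ and }\ \delta_DA=\delta_DC\ne\emptyset\quad\Longrightarrow\quad\delta_DB=\delta_DA.\tag{3.2}$$

**Lemma 3.1.** *The pieces of all members of $\mathcal E$ form finitely many $G$-orbits. Each edge lies in only finitely many pieces.*

*Proof.* Let $K$ be the finite number of orbits of pairs $(D,S)$ with $D\in\mathcal D$ and $\emptyset\ne S\subseteq E(D)$. Let $\mathcal E'$ be any union of finitely many orbits in $\mathcal E$. For the first assertion it suffices to show that the pieces of members of $\mathcal E'$ form at most $K$ orbits.

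Let $P$ be such a piece. By (L2), the members of $\mathcal E'$ having $P$ as a piece form a finite chain. Let $A$ be the least of them. We claim that, for some $D$ meeting $P$, the set $A$ is the least $B\in\mathcal E'$ with $\delta_DB=\delta_DA$.

Suppose not. Then for every $e\in P$ and every $D$ containing $e$, there is a $B\subsetneq A$ in $\mathcal E'$ with $\delta_DB=\delta_DA$. So $A$ has an immediate predecessor $A_e$ in the finite chain $\lambda(e)\cap\mathcal E'$, and $B\subseteq A_e\subsetneq A$. By (3.2),
$$\delta_DA_e=\delta_DA\quad\text{for every }D\text{ containing }e.$$
If $e,e'\in P$ lie in a common $D$, it follows that $A_e\in\lambda(e')$, and so $A_e\subseteq A_{e'}$. By symmetry $A_e=A_{e'}$. Thus $A_e$ is the same set $A'$ for all $e\in P$. By (3.1), $P$ is a piece of $A'$. This contradicts the choice of $A$ and proves the claim.

So $P$ is recovered from the pair $(D,S)=(D,\delta_DA)$ by an equivariant rule: take the least $B\in\mathcal E'$ with $\delta_DB=S$, and then the piece of $B$ containing $S$. This gives the bound $K$.

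Since pieces are finite, the pieces containing a given edge $e$ now form finitely many $G_e$-orbits. By (2.2), $G_e$ fixes each $A\in\lambda(e)$, and hence fixes the piece of $A$ containing $e$. This proves the second assertion. ∎

**Proof of Theorem A.** We first show that any two vertices $u,v$ of $X_0$ are joined by only finitely many paths of length at most $r$. We use induction on $r$, the cases $r=0$ and $u=v$ being trivial. If $u\ne v$, choose $A\in x_u\setminus x_v$. Every $u$–$v$ path consists of a shorter path, an edge of the finite set $\delta A$, and another shorter path. The claim follows.

Consequently $X_0$ has finitely many orbits of cycles of length at most $r$. Let $\mathcal D$ consist of these cycles and all single edges. By Lemma 3.1, the cuts $\delta A$ with $A\in\mathcal E$ are partitioned into pieces from finitely many orbits.

Let $P$ be a piece of $A$. A cycle $D\in\mathcal D$ meets $P$ either not at all or in exactly $\delta_DA$. In both cases it traverses $P$ equally often in each direction. A cycle of length at most $r$ in $X$ becomes a possibly empty closed trail in $X_0$. This trail is an edge-disjoint union of oriented cycles of length at most $r$. Hence $P$ is an $r$-local cut of $X$.

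Take $M$ to be the span of the elements $[P]$. ∎

## 4. Folding and towers

This section proves the following statement.

**Theorem 4.1.** *If $\mathcal E$ has infinitely many orbits, then there is a tower.*

### 4.1. Moves

We use two moves on proper labelled graphs.

**Subdivision.** Partition every label $\lambda(e)$ into finitely many non-empty intervals $I_1<\dots<I_k$, equivariantly and compatibly with reversal. Replace $e$ by a path of $k$ edges, called its *segments*. Give the end of the $j$-th segment the point
$$(x_{o(e)}\setminus J)\cup J^*,\qquad J=I_1\cup\dots\cup I_j.$$

We check that this is a point. Since $J^*\subseteq x_{t(e)}$, we need only show that $A\cap B^*\neq\emptyset$ for $A\in x_{o(e)}\setminus J$ and $B\in J$. If $A\cap B^*=\emptyset$, then $A\notin x_{t(e)}$, so $A\in\lambda(e)$. But then $A\subseteq B$ gives $A\in J$, a contradiction.

The $j$-th segment has label $I_j$ and stabiliser $G_e$.

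**Fold.** Let $f_1\ne f_2$ have the same origin and the same label. Their termini then have the same point. For all $g\in G$, identify $gf_1$ with $gf_2$, together with their reverses and their termini. Identified edges have equal labels, so no edge is identified with its reverse.

Both moves produce proper labelled graphs. A *descendant* of $Y$ is a graph $Y'$ obtained from $Y$ by finitely many moves. It comes with a natural equivariant map $Y\to Y'$ that sends edges to walks. An edge $e$ of $Y$ is an *ancestor* of an edge $f$ of $Y'$ if $f$ occurs in the image of $e$. Every edge of $Y'$ has an ancestor, and for each ancestor $e$ of $f$,

$$G_e\subseteq G_f,\qquad\lambda(f)\subseteq\lambda(e).\tag{4.1}$$

**Lemma 4.2.** *Every cycle $C$ of a proper labelled graph becomes null-homotopic in some descendant.*

*Proof.* Let $\mathcal D$ consist of the translates of $C$ and all single edges. For a piece $P$, let $I_P$ be the set of members of $\mathcal E$ having $P$ as a piece. For each edge $e$, the sets $I_P$ with $e\in P$ partition $\lambda(e)$. There are finitely many of them by Lemma 3.1, and they are intervals by (3.1) and (3.2). These partitions are equivariant and compatible with reversal, so we may subdivide along them.

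Each member of $\mathcal E$ has at most one piece meeting $C$. So $C$ has become a closed walk with the following property:

> (†) The labels of its edges and of their reverses are pairwise equal or disjoint.

We show by induction on length that folds make any closed walk satisfying (†) null-homotopic.

Suppose the walk is non-trivial. From each label $I$ occurring in (†) choose a representative $A_I$, in such a way that $A_{I^*}=A_I^*$. Let $A$ be an inclusion-minimal representative. Since the walk is closed, it contains an edge $f$ with $A\in\lambda(\bar f)$. Let $f'$ be the next edge, and let $B$ represent $\lambda(f')$.

Suppose $\lambda(f')\ne\lambda(\bar f)$. Then these labels are disjoint, so
$$A,B\in x_{t(f)},\qquad A^*,B\in x_{o(f)},\qquad A,B^*\in x_{t(f')}.$$
The three corresponding intersections are non-empty. Nestedness gives $A^*\cap B^*=\emptyset$. Hence $B^*\subsetneq A$, contradicting minimality.

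So $\bar f$ and $f'$ have the same origin and label. Fold them if they are distinct, and delete the resulting backtrack. The shorter walk still satisfies (†). ∎

### 4.2. A complexity

Let $W$ be a $G$-graph without inversions and with finitely many edge orbits. Call a vertex $v$ *regular* if $G_v$ fixes every edge starting at $v$, and *singular* otherwise. Put
$$\kappa(W)=2\,b_1(G\backslash W)+s(W),$$
where $b_1$ is the first Betti number and $s(W)$ is the number of orbits of singular vertices. This is a non-negative integer.

To *contract* a subgraph is to collapse each of its components to a vertex. All other edges are kept, even if they become loops or parallel.

**Lemma 4.3.** *Let $W\to W'$ be one of the following operations:*

* *(a) contract one orbit of unoriented edges;*
* *(b) equivariantly identify two edges $h_1,h_2$ that have the same origin and the same stabiliser and lie in different orbits of unoriented edges.*

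*Then $\kappa(W')\le\kappa(W)$. If equality holds, then $H_1(W)\to H_1(W')$ is injective.*

*Proof.* (a) Let a contracted edge $h$ have ends $u$ and $v$. Vertices outside $Gu\cup Gv$ are unaffected.

If $Gu=Gv$, then $b_1$ falls by one and $s$ rises by at most one. So $\kappa$ falls.

Suppose $Gu\ne Gv$, so that $b_1$ is unchanged. If $u$ and $v$ are both singular, then $s$ falls.

Otherwise we may assume that $u$ is regular. Then $G_u=G_h$, so $u$ is incident with just one edge of the contracted orbit. The contracted components are therefore stars, and the map is an isomorphism on $H_1$. If $v$ is singular, then $s$ cannot rise. If $v$ is regular, then each star is a single edge. The new vertex then has stabiliser $G_u=G_h=G_v$ and is regular. So again $s$ does not rise.

(b) Let $h_i$ run from $w$ to $u_i$. Form $W^\circ$ by replacing each $gh_2$ with an edge $gh^\circ$ from $gu_1$ to $gu_2$. This is well defined because $G_{h_2}=G_{h_1}\subseteq G_{u_1}$.

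The substitution $gh_2\mapsto gh_1+gh^\circ$ is an isomorphism of chain complexes. The number $b_1$ of the quotient graph is unchanged. At each vertex, the set of stabilisers of incident edges is also unchanged, since $gh_1$ is incident with both $gw$ and $gu_1$ and has the same stabiliser as $gh_2$. Hence $\kappa(W^\circ)=\kappa(W)$.

The map $W\to W'$ is this substitution followed by contraction of the orbit of $h^\circ$. Now apply (a). ∎

### 4.3. Cycles force stabilisers to grow

**Proposition 4.4.** *Let $Y$ be a proper labelled graph. For a descendant $Y'$, let $U(Y')$ be the invariant spanning subgraph whose edges are those having an ancestor in $Y$ with strictly smaller stabiliser. For some descendant $Y'$, the contraction $Y'/U(Y')$ is a forest.*

*Proof.* Let $W(Y')$ be the barycentric subdivision of $Y'/U(Y')$. The group $G$ acts on it without inversions. A move $Y'\to Y''$ induces a map $W(Y')\to W(Y'')$, which we now describe.

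A subdivision move subdivides $W(Y')$ and adds only regular vertices. It changes neither $\kappa$ nor $H_1$.

Consider a fold of $f_1$ and $f_2$ onto an edge $f$. Edges outside the orbits of $f_1,f_2$ and their reverses keep their stabilisers and their ancestors.

*Case 1: $f\in U(Y'')$.* Then $U(Y'')$ is the image of $U(Y')\cup Gf_1\cup Gf_2$. All identifications made by the fold take place within components of this subgraph. So $W(Y'')$ is obtained from $W(Y')$ by finitely many operations (a).

*Case 2: $f\notin U(Y'')$.* By (4.1), neither $f_i$ lies in $U(Y')$, and $G_{f_1}=G_{f_2}=G_f$. We obtain $W(Y'')$ by identifying the first halves of $f_1$ and $f_2$, and then their second halves if these are still distinct.

At each of these steps, the two half-edges $h_1,h_2$ have a common origin. Both they and their image have stabiliser $G_f$. No element sends $h_1$ to $h_2$, since it would fix the image without fixing $h_1$. No element sends $h_1$ to $\bar h_2$, since $G$ preserves the set of midpoints. So each step is an operation (b).

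By Lemma 4.3, no move increases $\kappa(W(\cdot))$, and a move that preserves it is injective on $H_1(W(\cdot))$. Choose a descendant $Y'$ minimising $\kappa(W(Y'))$. Then
$$H_1(W(Y'))\to H_1(W(Y''))$$
is injective for every descendant $Y''$ of $Y'$.

By Lemma 4.2, each cycle of $Y'$ becomes null-homologous in some such $Y''$. Its class in $H_1(W(Y'))$ must therefore already be zero. But $H_1(Y')\to H_1(W(Y'))$ is onto, because only connected subgraphs were collapsed. Hence $H_1(W(Y'))=0$. ∎

**Proof of Theorem 4.1.** Start with $X_0$. Given $X_k$, apply Proposition 4.4 with $Y=X_k$. This gives a descendant $X_k'$ and a proper labelled subgraph $X_{k+1}=U(X_k')$ such that

* $X_k'/X_{k+1}$ is a forest, and
* every edge of $X_{k+1}$ has an ancestor in $X_k$ with strictly smaller stabiliser.

*We claim that every $X_k$ has an edge.* Suppose $X_n$ has none, so that it is a forest.

If some moves turn $X_{k+1}$ into a forest, perform the same moves inside $X_k'$. They do not change the forest $X_k'/X_{k+1}$. A graph that becomes a forest after contracting a subforest is itself a forest. So $X_k$ has a descendant that is a forest. By downward induction, the connected graph $X_0$ has a descendant $T$ that is a tree.

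Fix $A\in\mathcal E$. In $X$, the set $\{v:A\in x_v\}$ and its complement are non-empty and induce connected subgraphs. This property survives the passage to $X_0$, as well as subdivisions and folds. It therefore holds in $T$, so $\delta_TA$ is a single edge.

That edge determines $A$, as the set of vertices of $X$ mapped to the side of its origin. Thus $\mathcal E$ embeds equivariantly in $E(T)$, which has finitely many orbits. This contradicts the hypothesis and proves the claim.

Each $X_k$ therefore has a finite, non-zero number of edge orbits. Join an edge orbit of $X_{k+1}$ to an edge orbit of $X_k$ if a member of the latter is an ancestor, with strictly smaller stabiliser, of a member of the former. König's lemma gives an infinite sequence of successively joined orbits.

Translating representatives one after another, we obtain edges $e_k\in E(X_k)$ such that $e_k$ is an ancestor of $e_{k+1}$ and $G_{e_k}\subsetneq G_{e_{k+1}}$. Put $e=e_0$ and $F_k=G_{e_k}$. By (2.2) and (4.1), $F_k$ fixes every member of the non-empty set $\lambda(e_k)\subseteq\lambda(e)$. The cuts of these members are irreducible and contain $e$. This is a tower. ∎

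## 5. Proofs of Theorem B and the corollaries

If $e\ne e'$ lie in a tight cut, then connectedness of the two sides gives a cycle $C(e,e')$ that traverses $e$ forwards, traverses $e'$ backwards, and crosses the cut nowhere else.

**Proof of Theorem B.** Assume (1). Then every cut is a sum of cuts of bounded size, so irreducible cuts have bounded size. By (TW) they form finitely many orbits.

We can therefore choose all the cycles $C(e,e')$ for irreducible cuts to have length at most some $r$. An $r$-local cut that lies in an irreducible cut and contains $e$ must then contain every other edge $e'$ of that cut. This gives (2).

In a tower we have $|F_ke|=[F_k:G_e]\ge2^k$, and $F_ke$ lies in an irreducible cut. So bounded size also gives (4).

Condition (2) implies (3) with $m(n)=1$, since a disjoint union of $r$-local cuts is an $r$-local cut.

Assume (3). By Theorem A there is an $N$ such that every cut of $\mathcal E$ is a disjoint union of $r$-local cuts of size at most $N$. If such a cut has size $n$, then $n\le N\,m(n)$. So $n$ is bounded, and (TW) and (2.1) give (1).

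Finally, (4) implies (1) by Theorem 4.1 and (2.1). ∎

**Proof of Corollary C.** Suppose $\mathcal L_R^r/\mathcal B_R$ is generated by $k$ elements over $R$. Let an irreducible cut be the disjoint union of $r$-local cuts $P_1,\dots,P_m$. Choose $e_i\in P_i$ and put $C_i=C(e_i,e_m)$ for $i<m$.

For $i,j<m$, the pairing $\langle[P_j],[C_i]\rangle$ is $1$ if $i=j$ and $0$ otherwise. Since $\mathcal B_R$ is orthogonal to all cycles, the classes of $[P_1],\dots,[P_{m-1}]$ define an embedding $R^{m-1}\to\mathcal L_R^r/\mathcal B_R$. It lifts to an embedding $R^{m-1}\to R^k$. As $R$ is commutative and non-zero, $m\le k+1$. So condition (3) of Theorem B holds.

If the cycles of length at most $r$ span a dense submodule of $\mathcal C_R$, then $\mathcal L_R^r=\mathcal C_R^\perp=\mathcal B_R$, because elements of $\mathcal L_R^r$ have finite support. ∎

**Proof of Corollary D.** The group $G$ acts vertex-transitively, with compact open stabilisers, on a connected locally finite graph $X$. It is accessible if and only if $X$ is [KM].

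1. Each group in a tower contains some $G_e$ with finite index, so it is compact and open. The chain condition therefore excludes towers, and Theorem B applies. In a strictly ascending chain of compact open subgroups, the Haar measure at least doubles at each step. So bounded measure implies the chain condition.

2. In the category of discrete $\mathbb QG$-modules, $\mathbb Q[V(X)]$ is projective [CW, Proposition 3.2]. Since the dimension is at most one, the kernel $I$ of the augmentation $\mathbb Q[V(X)]\to\mathbb Q$ is projective. Hence the exact sequence
$$0\to\mathcal C_{\mathbb Q}\to\mathcal F_{\mathbb Q}\xrightarrow{\ \partial\ }I\to0$$
splits, and $\mathcal C_{\mathbb Q}$ is finitely generated. By Corollary C, $G$ is accessible. An accessible group of dimension at most one is the fundamental group of a finite graph of profinite groups [CMW, Section 1]. ∎

Such fundamental groups are compactly presented [CMW, Theorem C], and the dimension does not increase on passing to closed subgroups [CW, Proposition 3.7]. So every compactly generated closed subgroup of a t.d.l.c. group of dimension one is compactly presented. This is the coherence asked for in [CMW, Question D].

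**Proof of Corollary E.** Apply Lemma 3.1 to $X$, with $\mathcal D$ the subgraphs induced by balls of radius $r+1$. Each $r$-component of a cut of $\mathcal E$ lies in a piece, so its size is at most some $N(r)$.

A minimum cut between two ends is a sum of cuts of $\mathcal E$ of no greater size. One of these separates the two ends, and so is itself a minimum cut between them. This proves the first assertion.

If this cut has at most $m$ $r$-components, then its size is at most $mN(r)$. Conversely, in an accessible graph the minimum cuts between ends have bounded size. ∎

## 6. Two examples

**The conditions of Theorem B are strictly weaker than the earlier hypotheses.** Let $X$ be the standard Cayley graph of the lamplighter group $(\mathbb Z/2)\wr\mathbb Z$. Its vertices are pairs $(S,n)$, where $S\subseteq\mathbb Z$ is the finite set of lit lamps and $n\in\mathbb Z$ is the position. The graph has one end. So its cut space is generated by the cuts around single vertices, and all conditions of Theorem B hold.

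Let $P_r$ be the set of edges from $(S,0)$ to $(S,1)$ with $S\subseteq[-r,r]$. On a cycle of length at most $r$ that meets $P_r$, all lit lamps lie in $[-r,r]$. Hence $P_r$ is an $r$-local cut.

Now start at $(\emptyset,0)$, switch the lamps at $r+1$, $-r-1$, $r+1$, $-r-1$ in this order, and return to $0$. This closed walk crosses $P_r$ exactly once. So $\mathcal L_R^r\ne\mathcal B_R$ for all $r$ and $R$, and the cycle space is not topologically finitely generated over any ring. The group also has an infinite locally finite subgroup, so the hypotheses of [L] and [D98] fail as well.

**Finitely many edge orbits cannot be replaced by vertex-transitivity.** Consider the connected graph whose blocks are copies of the Cartesian products $K_n\,\square\,\mathbb Z$, with every vertex in exactly one such block for each $n\ge2$. It is vertex-transitive, and cycles of length at most $4$ span its cycle space. Separating the two ends of a block $K_n\,\square\,\mathbb Z$ requires $n$ edges. So the graph is inaccessible, and the conclusions of Theorem A and Corollary C fail for it.
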